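\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
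\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{\vspace{-\baselineskip}\sffamily\bfseries Elliptic curves, spin and one bilinear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
The very effort for rigor forces us to find out simpler methods of proof.
\flushright{David Hilbert, \emph{Mathematical problems} \cite{Hilbert}}
\end{quote}

\begin{abstract}
Ramakrishna asked how often the coefficient $a_p(E)$ of the curve $E: y^2=x^3-x$ is a cube modulo $p$. Koymans and Uttenthal answered this question, and its analogue for other curves with complex multiplication, by proving that a cubic spin symbol oscillates over the primes of a biquadratic field. We give a short, self-contained proof of their theorem, which also improves the power saving from $1/3200$ to any exponent below $1/1200$. The main point is that the linear sums in Vinogradov's sieve are themselves bilinear sums over $\Z[\zeta_3]$. A single elementary estimate therefore supplies all the cancellation.
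\end{abstract}

\section{Introduction}
Consider the curve
$$
E: y^2=x^3-x,
$$
and put $a_p(E)=p+1-|E(\F_p)|$. How often is $a_p(E)$ a cube modulo $p$? This question of Ramakrishna concerns the primes $p\equiv 1 \bmod 12$, because $a_p(E)$ vanishes when $p\equiv 3\bmod 4$ and cubing permutes $\F_p$ when $p\equiv 2\bmod 3$. It led to the following prediction for curves with complex multiplication (CM).

\begin{conjecture}[Weston--Zaurova \cite{WZ}]
Suppose that $E/\Q$ has CM by $K$, and that $m$ is prime to the number of roots of unity in $K$. Among the primes $p\equiv 1\bmod m$ with $a_p(E)\neq 0$, a proportion $1/m$ have $a_p(E)$ congruent to an $m$-th power modulo $p$. Imposing a further Chebotarev condition on $p$ does not alter this proportion.
\end{conjecture}

Koymans and Uttenthal \cite{KU} settled the case $m=3$, for Chebotarev conditions coming from abelian extensions of $K(\zeta_3)$. Their main result \cite[Theorem 1.1]{KU} is the theorem below with the bound $X^{1-1/3200}$. Our purpose is to give it a simpler proof.

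\begin{theorem}
\label{tMain}
Let $K\neq\Q(\zeta_3)$ be an imaginary quadratic field and put $M=K(\zeta_3)$. Suppose that a prime $p\neq 3$ splits in $K$ as $(\pi)(\overline{\pi})$, and that $\fp$ is a prime of $M$ dividing $\pi$. Then the cubic residue symbol
$$
[\fp]=\leg{\overline{\pi}}{\fp}_M
$$
depends only on $\fp$. Put $[\fp]=0$ for all other primes of $M$. For every $\epsilon>0$ and all $X\geq 2$,
$$
\sum_{N_{M/\Q}(\fp)\leq X}[\fp]\ll_{K,\epsilon}X^{1-\frac{1}{1200}+\epsilon}.
$$
The same bound holds if $\fp$ is confined to a ray class of $M$, with a constant depending also on the modulus.
\end{theorem}

To state the application, let $E$ have CM by an order $\mathcal{O}$ of $K$ and be defined over the ring class field $L$ of $\mathcal{O}$. We discard the finitely many $p$ below primes of bad reduction. For each $p$ that splits completely in $L$, choose any prime $\fP$ of $L$ above it and put $a_\fP(E)=p+1-|E(O_L/\fP)|$.

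\begin{corollary}
\label{cCurve}
Let $K$, $M$, $L$ and $E$ be as above, and let $\cP$ be the set of primes $p\equiv 1\bmod 3$ that split completely in $L$. As $X\to\infty$,
$$
\frac{\#\{p\in\cP,\ p\leq X: a_\fP(E)\textup{ is a cube modulo }p\}}{\#\{p\in\cP,\ p\leq X\}}=\frac13+O\big(X^{-\frac{1}{1200}+\epsilon}\big).
$$
More generally, let $A/M$ be a finite abelian extension containing $L$. One may then replace $\cP$ by the set of $p\in\cP$ having a prime divisor in $M$ whose Frobenius lies in a given non-empty subset of $\Gal(A/LM)$.
\end{corollary}

The remaining density statements of \cite{KU}, on inertial degrees and on Galois representations, are deduced there from these two results without further analysis.

As in \cite{KU}, we use Vinogradov's sieve, which requires bounds for linear (type I) and bilinear (type II) sums. The linear sums are the hard part of \cite{KU}. Following Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, the authors vary one of the four coordinates of an element of $M$. Three field lowering lemmas turn the result into a short character sum, whose modulus is split into a squarefree and a squarefull part. The proof ends with an argument of Koymans and Milovic \cite{KM}, which needs Burgess's bound and a count of the moduli with large squarefull part. For the bilinear sums, a separate large sieve inequality is quoted.

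We proceed differently. Write $K=\Q(\sqrt{-d})$. Reciprocity replaces $[\fp]$ by a symbol $\kappa$ whose value at $a+b\sqrt{-d}$, for $a,b\in\Z[\zeta_3]$, is essentially the cubic residue symbol $(b/a)^2$ of $\Q(\zeta_3)$. Additive characters detect any congruence condition on $a+b\sqrt{-d}$, and they factor as a function of $a$ times a function of $b$. So a sum of type I over $M$ is a sum of type II over $\Q(\zeta_3)$. Both kinds of sum are then bounded by Lemma \ref{lBilinear}, which uses nothing about character sums beyond their vanishing over a full period. We include proofs of this lemma and of the sieve, and quote only textbook results.

Several ingredients are borrowed. The symbol $\kappa$ is a version of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite[Section 20]{FI}. Its twisted multiplicativity, and the use of H\"older's inequality in Lemma \ref{lBilinear}, follow \cite[Sections 20 and 21]{FI}. Closest to our argument is the work of Merikoski \cite{Meri}, who treated the cubic Jacobi--Kubota symbol on the principal ideal domain $\Z[\zeta_{12}]$, with the larger saving $1/143$. For $d=1$, our $\kappa$ is the complex conjugate of his symbol. The degeneracy of the spin attached to complex conjugation is already exploited in \cite{KU}; see also \cite[Section 12]{FIMR}, and Demeio \cite{Demeio} for the algebra of spins of involutions in general. The linear sums are estimated by the P\'olya--Vinogradov inequality in \cite{FI} and by Poisson summation in \cite{Meri}. What we add is the direct reduction of $[\fp]$ to $\kappa$ for every $K$, and the deduction of the linear estimate from the bilinear one.

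\section{Spin symbols}
Write $K=\Q(\delta)$ with $\delta=\sqrt{-d}$, where $d\neq 3$ is positive and squarefree, and put $k=\Q(\zeta_3)$. We regard $M=k(\delta)$ as a subfield of $\CC$. A bar denotes complex conjugation, and $\sigma$ generates $\Gal(M/k)$. Thus
$$
\sigma\delta=-\delta,\qquad N_{M/K}(\alpha)=\alpha\cdot\sigma\overline{\alpha},\qquad N\alpha=|\alpha\cdot\sigma\alpha|^2,
$$
where $N$ is the absolute norm. Ideals are non-zero and, unless an inverse is written, integral. We call a prime $\fp$ of $M$ \emph{split} if $N\fp$ is a prime number not dividing $6d$. A split prime has four distinct conjugates, and only $O(X^{1/2})$ primes of norm at most $X$ are not split.

\subsection{Cubic residue symbols}
Let $F$ be $k$ or $M$. For $x\in O_F$ and a prime $\fp\nmid 3$ of $F$, the symbol $(x/\fp)_F\in\{0,1,\zeta_3,\zeta_3^2\}$ is determined by its congruence to $x^{(N\fp-1)/3}$ modulo $\fp$. It is extended multiplicatively in the lower entry, and we omit the subscript when $F=M$. Its square is its complex conjugate. We need three rules, in which all lower entries are prime to $3$:
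\begin{align}
\leg{\sigma x}{\sigma\fa}&=\leg{x}{\fa},\qquad \leg{\overline{x}}{\overline{\fa}}=\overline{\leg{x}{\fa}}, \label{eGalois}\\
\leg{x}{y}&=\leg{x}{y}_k^2\qquad\text{if } x,y\in O_k, \label{eNorm}\\
\leg{x}{y}&=\leg{y}{x}\qquad\ \text{if } x,y\in O_M \text{ and } x\equiv 1\bmod 9. \label{eRec}
\end{align}
The first is clear from the definition. For the second, let $\fp$ have residue degree $f$ over a prime $\fq$ of $k$ of norm $q$. Since $(q^f-1)/(q-1)\equiv f\bmod 3$, we have $(x/\fp)=(x/\fq)_k^f=(x/N_{M/k}\fp)_k$. Now use $N_{M/k}(y)=y^2$.

In \eqref{eRec}, both sides vanish unless $x$ and $y$ are coprime. If they are, the power reciprocity law \cite[Theorem VI.8.3]{Neukirch} says that the quotient of the two sides is the product of the cubic Hilbert symbols $(x,y)_v$ over $v\mid 3\infty$. These are trivial because $x$ is a cube in each such completion. For $v\mid 3$, this follows from Hensel's lemma and the identity $(1+3t)^3=1+9(t+3t^2+3t^3)$.

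\subsection{The Jacobi--Kubota symbol}
Call $\alpha\in O_M$ \emph{primary} if $\alpha\equiv 1\bmod 18d$. For such $\alpha$ we put
$$
\kappa(\alpha)=\leg{\sigma\alpha}{\alpha}.
$$

\begin{lemma}
\label{lKappa}
\textup{(1)} If $w$ and $z$ are primary, then
$$
\kappa(wz)=\kappa(w)\kappa(z)\leg{\sigma z}{w}^2.
$$
\textup{(2)} A primary $\alpha$ can be written uniquely as $a+b\delta$ with $a,b\in O_k$. Here $a$ is prime to $3$ and
$$
\kappa(\alpha)=\leg{\delta}{a}\leg{b}{a}_k^2.
$$
\end{lemma}

\begin{proof}
For (1), expand $\kappa(wz)$ and note that $(\sigma w/z)=(z/\sigma w)=(\sigma z/w)$ by \eqref{eRec} and \eqref{eGalois}. For (2), the elements $a=(\alpha+\sigma\alpha)/2$ and $b=(\alpha-\sigma\alpha)/(2\delta)$ of $k$ are integral, and $a\equiv 1\bmod 9$. Since $\sigma\alpha\equiv 2a\bmod\alpha$ and $\alpha\equiv 1\bmod 2$, we get
$$
\kappa(\alpha)=\leg{2a}{\alpha}=\leg{\alpha}{2a}=\leg{\alpha}{a}=\leg{b\delta}{a}.
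$$
It remains to apply \eqref{eNorm}.
\end{proof}

Taking $w$ to be a unit in (1) shows that $\kappa(z)$ depends only on the ideal $(z)$. We may therefore write $\kappa(\fa)$ whenever $\fa$ has a primary generator.

\subsection{Comparison of the two symbols}
The group $O_K^\times$ has order $2$ or $4$, so each of its elements is a cube. Hence $[\fp]$ does not depend on the choice of $\pi$, as asserted in Theorem \ref{tMain}.

\begin{lemma}
\label{lCompare}
Let $\fp$ and $\fc$ be split primes of different norms, and suppose that $\fp\fc=(\alpha)$ with $\alpha$ primary. Then $[\fp]=\omega\,\kappa(\alpha)$, where $|\omega|\leq 1$ and $\omega$ depends only on $\fc$ and on $\alpha\bmod N\fc$.
\end{lemma}

\begin{proof}
If $N_{M/K}\fc$ is not principal, then neither is $N_{M/K}\fp$, and we take $\omega=0$. Otherwise fix a generator $\gamma$ of $N_{M/K}\fc$. Then $\pi=N_{M/K}(\alpha)/\gamma$ generates the prime of $K$ below $\fp$, and
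$$
\overline{\pi}\,\overline{\gamma}=\overline{\alpha}\cdot\sigma\alpha.
$$
This element is prime to $\alpha$, since the eight conjugates of $\fp$ and $\fc$ are distinct. So none of the symbols below vanishes. By \eqref{eGalois} and \eqref{eRec}, the complex conjugate of $(\overline{\alpha}/\alpha)$ is $(\alpha/\overline{\alpha})=(\overline{\alpha}/\alpha)$. Being a real cube root of unity, $(\overline{\alpha}/\alpha)$ equals $1$. Therefore
$$
\kappa(\alpha)=\leg{\overline{\alpha}\cdot\sigma\alpha}{\fp\fc}
=[\fp]\leg{\overline{\gamma}}{\fp}\leg{\overline{\alpha}\cdot\sigma\alpha}{\fc}
=[\fp]\leg{\alpha}{\overline{\gamma}}\leg{\overline{\gamma}}{\fc}^{-1}\leg{\overline{\alpha}\cdot\sigma\alpha}{\fc},
$$
where the last step uses $(\overline{\gamma}/\fp)(\overline{\gamma}/\fc)=(\overline{\gamma}/\alpha)=(\alpha/\overline{\gamma})$. Both $\overline{\gamma}$ and $\fc$ divide the rational integer $N\fc$, so the last three symbols depend only on $\fc$ and $\alpha\bmod N\fc$.
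\end{proof}

\section{Analytic prerequisites}

\subsection{The sequence to be sifted}
Every ray class of $M$ contains a set of primes of positive Dirichlet density \cite[Theorem VII.13.2]{Neukirch}, and hence infinitely many split primes. So we can choose a set $\cR$ of representatives for the ray classes modulo $18d$ consisting of split primes with distinct norms. Note that $\sigma\fr\notin\cR$ for $\fr\in\cR$. For every ideal $\fa$ prime to $6d$, there is a unique $\fr\in\cR$ such that $\fa\fr$ has a primary generator.

Fix a positive multiple $Q$ of $18d\prod_{\fr\in\cR}N\fr$ and a ray class $C$ modulo $Q$. Let $\fc\in\cR$ be the prime for which the ideals $\fa\fc$ with $\fa\in C$ have primary generators, and define
$$
s(\fa)=
\begin{cases}
\kappa(\fa\fc)&\text{if }\fa\in C,\\
0&\text{otherwise.}
\end{cases}
$$
From here on, implied constants may depend on $K$, $Q$ and $\epsilon$, and the arbitrarily small number $\epsilon>0$ may change from line to line. We use freely that $k$ and $M$ have $O(X)$ ideals of norm at most $X$, each with $O(X^\epsilon)$ ideal divisors.

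\subsection{A fundamental domain}
Let $F$ be $k$ or $M$, and put $n=[F:\Q]$. We view $O_F$ as a lattice in $\CC^{n/2}$, through the inclusion if $F=k$ and through $\alpha\mapsto(\alpha,\sigma\alpha)$ if $F=M$. Let $\|\cdot\|$ be the maximum of the absolute values of the coordinates.

No root of unity other than $1$ is congruent to $1$ modulo $Q$. By Dirichlet's unit theorem, the units of $M$ congruent to $1$ modulo $Q$ are thus the powers of a single unit $\lambda$, with $|\lambda|=|\sigma\lambda|^{-1}>1$. Put
$$
\cD=\{(x,y)\in\CC^2:|y|\leq|x|<|\lambda|^2|y|\},\qquad \cD_1=\{(x,y)\in\cD:|xy|\leq 1\}.
$$
For each $\alpha\in M^\times$, exactly one of the elements $\lambda^j\alpha$ lies in $\cD$. Moreover
\begin{equation}
\label{eSize}
\|\alpha\|^4\leq|\lambda|^4N\alpha\qquad\text{for }\alpha\in\cD.
\end{equation}

Fix $\fa_0\in C$ and a primary generator $\alpha_0$ of $\fa_0\fc$. The ideals in $C$ are the $\xi\fa_0$ with $\xi\in 1+Q\fa_0^{-1}$, and the ideal determines $\xi$ up to a power of $\lambda$. Putting $\alpha=\xi\alpha_0$, we see that the relation $\fa\fc=(\alpha)$ defines a bijection
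\begin{equation}
\label{eBijection}
\{\fa\in C\}\longleftrightarrow\{\alpha\in O_M\cap\cD:\alpha\equiv\alpha_0\bmod Q\fc\}.
\end{equation}
All these $\alpha$ are primary, and they are congruent to each other modulo $N\fc$. So Lemma \ref{lCompare} gives a constant $\omega_C$ with $|\omega_C|\leq 1$ such that
\begin{equation}
\label{ePrimes}
[\fp]=\omega_C\,s(\fp)\qquad\text{for all split }\fp\in C.
\end{equation}

\begin{lemma}
\label{lBoundary}
Let $\Omega$ be the unit ball of $\|\cdot\|$ or, if $F=M$, the set $\cD_1$. For $1/R\leq\eta\leq 1$, there are $O(\eta R^n)$ points of $O_F$ within distance $O(\eta R)$ of the boundary of $R\Omega$.
\end{lemma}

\begin{proof}
The boundary of $\Omega$ is a bounded set, on which one of the equations $|x|=1$, $|y|=1$, $|x|=|y|$, $|x|=|\lambda|^2|y|$, $|xy|=1$ holds. Polar coordinates show that its $O(\eta)$-neighbourhood has volume $O(\eta)$. Now dilate by $R$ and place disjoint balls of a fixed radius around the lattice points, noting that $\eta R\geq 1$.
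\end{proof}

\subsection{The bilinear estimate}
For $Z\geq 1$, put $\cB_F(Z)=\{z\in O_F:\|z\|^n\leq Z\}$. This set has $O(Z)$ elements, all of norm at most $Z$. As the unit rank is at most one, an ideal has $O(\log 2Z)$ generators in $\cB_F(Z)$. Hence an ideal of norm $Z^{O(1)}$ is divisible by only $O(Z^\epsilon)$ elements of $\cB_F(Z)$. We call this the divisor bound.

\begin{lemma}
\label{lBilinear}
Let $F$ be $k$ or $M$, of degree $n$. For $1\leq W\leq Z$ and complex numbers with $|u_w|,|v_z|\leq 1$,
$$
S:=\sum_{\substack{w\in\cB_F(W)\\ (w,3)=1}}\ \sum_{z\in\cB_F(Z)}u_wv_z\leg{z}{w}_F\ll W^{1-\frac{1}{2n+4}}Z^{1+\epsilon}.
$$
\end{lemma}

\begin{proof}
The terms with $z=0$ contribute $O(W)$, so we may assume $v_0=0$. Put $r=n+2$. H\"older's inequality and multiplicativity in $z$ give
$$
|S|^r\ll W^{r-1}\sum_w\bigg|\sum_zv_z\leg{z}{w}_F\bigg|^r=W^{r-1}\sum_{y\in\cB_F(Z^r)}g_y\sum_w\rho_w\leg{y}{w}_F.
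$$
Here $|\rho_w|=1$, and $g_y=\sum_{z_1\cdots z_r=y}v_{z_1}\cdots v_{z_r}\ll Z^\epsilon$ by the divisor bound. By Cauchy--Schwarz in $y$,
\begin{equation}
\label{eCauchy}
|S|^{2r}\ll W^{2r-2}Z^{r+\epsilon}\sum_{w_1,w_2}\bigg|\sum_{y\in\cB_F(Z^r)}\leg{y}{w_1w_2^2}_F\bigg|.
\end{equation}
If $(w_1w_2^2)$ is the cube of an ideal $\fb$, then $N\fb\leq W$. By the divisor bound there are $O(WZ^\epsilon)$ such pairs $(w_1,w_2)$, and for them we bound the inner sum by $O(Z^r)$.

For each of the $O(W^2)$ other pairs, $y\mapsto(y/w_1w_2^2)_F$ is a non-principal character modulo $w_1w_2$, by the Chinese remainder theorem. Let $P$ be a fixed fundamental parallelotope of $O_F$, and tile $\CC^{n/2}$ with the translates of $w_1w_2P$ by $w_1w_2O_F$. The character sums to zero on each tile. The variable $y$ runs over a ball of radius $R=Z^{r/n}$, and the tiles have diameter $\ll W^{2/n}\leq R/W$. So only points within $O(R/W)$ of the boundary of the ball survive. By Lemma \ref{lBoundary}, the inner sum is $O(Z^r/W)$.

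The sum over $w_1,w_2$ in \eqref{eCauchy} is therefore $O(WZ^{r+\epsilon})$, and $|S|^{2r}\ll W^{2r-1}Z^{2r+\epsilon}$.
\end{proof}

\subsection{Vinogradov's sieve}
The next two propositions are proved in Sections \ref{sTypeI} and \ref{sTypeII}. They come from the cases $F=k$ and $F=M$ of Lemma \ref{lBilinear} respectively.

\begin{proposition}
\label{pTypeI}
Uniformly in the ideal $\fm$ of $O_M$ and in $X\geq 1$,
$$
\sum_{\substack{N\fa\leq X\\ \fm\mid\fa}}s(\fa)\ll X^{1-\frac{1}{48}+\epsilon}.
$$
\end{proposition}

\begin{proposition}
\label{pTypeII}
For $W,Z\geq 1$ and complex numbers with $|u_\fm|,|v_\fn|\leq 1$,
$$
\sum_{N\fm\leq W}\ \sum_{N\fn\leq Z}u_\fm v_\fn\,s(\fm\fn)\ll(WZ)^{1+\epsilon}\min(W,Z)^{-\frac{1}{12}}.
$$
\end{proposition}

Granting them, Vaughan's identity \cite{Vaughan} gives cancellation over the primes.

\begin{theorem}
\label{tSieve}
Let $\Lambda$ be the von Mangoldt function on the ideals of $O_M$. For $X\geq 2$,
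$$
\sum_{N\fa\leq X}\Lambda(\fa)s(\fa)\ll X^{1-\frac{1}{1200}+\epsilon}.
$$
\end{theorem}

\begin{proof}
Put $U=X^{1/100}$. Let the subscripts $\leq$ and $>$ denote restriction to ideals of norm at most $U$ and greater than $U$, and let $\mu$ be the M\"obius function. From $\Lambda_>=\mu*1*\Lambda_>$ and $1*\Lambda=\log N$ we get
$$
\Lambda=\Lambda_\leq+\mu_\leq*\log N-(\mu_\leq*\Lambda_\leq)*1+\mu_>*(\Lambda_>*1).
$$
Both functions in parentheses are bounded by $\log N$ in absolute value. Multiply by $s(\fa)$ and sum over $N\fa\leq X$. The first term contributes $O(UX^\epsilon)$. The functions $\mu_\leq$ and $\mu_\leq*\Lambda_\leq$ are supported on $O(U^2)$ ideals. So the next two terms contribute $O(U^2X^{1-1/48+\epsilon})$, by Proposition \ref{pTypeI} and partial summation.

The last term contributes
$$
\sum_{N\fm>U}\ \sum_{U<N\fn\leq X/N\fm}\mu(\fm)\,(\Lambda_>*1)(\fn)\,s(\fm\fn).
$$
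Divide this into $O(\log X)$ ranges $W<N\fm\leq 2W$ with $U\leq W\leq X/U$. In such a range $N\fn\leq X/W$, and we separate the variables by the formula
$$
\mathbf{1}_{N\fn\leq X/N\fm}=\int_{-1/2}^{1/2}e^{2\pi i\theta N\fn}\sum_{1\leq j\leq X/N\fm}e^{-2\pi i\theta j}\,d\theta.
$$
The sum over $j$ is bounded by $\min(X,1/|\theta|)$, whose integral is $O(\log X)$. Hence Proposition \ref{pTypeII} bounds the last contribution by $O(X^{1+\epsilon}U^{-1/12})$. Finally, $U^2X^{-1/48}=U^{-1/12}=X^{-1/1200}$.
\end{proof}

\section{Sums of type I}
\label{sTypeI}
We prove Proposition \ref{pTypeI}. Put $Y=(XN\fc)^{1/4}$. By \eqref{eBijection}, we must sum $\kappa(\alpha)$ over the $\alpha\in O_M\cap Y\cD_1$ with
$$
\alpha\equiv\alpha_0\bmod Q\fc,\qquad\alpha\equiv 0\bmod\fm\fc.
$$
We may assume that these congruences are compatible. They then define a coset $\alpha_1+\fb$ of an ideal $\fb$, consisting of primary elements. Insert Lemma \ref{lKappa}(2) and detect the coset with the additive characters $\psi$ of $O_M/\fb$. The sum becomes
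$$
\frac{1}{N\fb}\sum_\psi\psi(-\alpha_1)\sum_{\substack{a,b\in O_k,\ (a,3)=1\\ a+b\delta\in Y\cD_1}}\psi(a)\leg{\delta}{a}\cdot\psi(b\delta)\cdot\leg{b}{a}_k^2.
$$
This is an average over $\psi$. After complex conjugation, it therefore suffices to show that
\begin{equation}
\label{eTypeI}
T:=\sum_{\substack{a,b\in O_k,\ (a,3)=1\\ a+b\delta\in Y\cD_1}}u_av_b\leg{b}{a}_k\ll Y^{4-\frac{1}{12}+\epsilon}
\end{equation}
for arbitrary $|u_a|,|v_b|\leq 1$. The ideal $\fm$ no longer appears, which gives the uniformity.

By \eqref{eSize} we have $|a|,|b|\leq|\lambda|Y$ in \eqref{eTypeI}. So we may restrict $a$ and $b$ to $\cB_k(W)$, where $W=|\lambda|^2Y^2$. Put $\eta=Y^{-1/12}$, and partition the range of $a$ into $O(\eta^{-2})$ sets of diameter at most $\eta Y$. In each set choose an element $a_*$, and replace the condition $a+b\delta\in Y\cD_1$ by $a_*+b\delta\in Y\cD_1$. This affects only the terms with $a+b\delta$ within $\eta Y$ of the boundary of $Y\cD_1$. By Lemma \ref{lBoundary} there are $O(\eta Y^4)$ of them.

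On each set, the new condition involves $b$ alone and can be absorbed into $v_b$. Lemma \ref{lBilinear} with $F=k$ and $Z=W$ bounds the resulting sum by $O(W^{2-1/8+\epsilon})$. Thus
$$
T\ll\eta Y^4+\eta^{-2}Y^{4-\frac14+\epsilon}\ll Y^{4-\frac{1}{12}+\epsilon},
$$
which is \eqref{eTypeI}. \qed

\section{Sums of type II}
\label{sTypeII}
We prove Proposition \ref{pTypeII}. By symmetry assume $W\leq Z$. Since $s$ is supported on $C$, we may confine $\fm$ and $\fn$ to two fixed ray classes modulo $Q$ with product $C$. There are then $\fr_1,\fr_2\in\cR$, depending only on these classes, such that
$$
\fm\fc\fr_1=(w),\qquad\fn\fr_2=(z)
$$
with $w$ and $z$ primary. For each $\fm$ and each $\fn$ choose one such generator in $\cD$. As $\fm\fn\fc$ has a primary generator, so does $\fr_1\fr_2$; fix one and call it $t$. Applying Lemma \ref{lKappa}(1) to both factorizations $(w)(z)=(\fm\fn\fc)(t)$ gives
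$$
\kappa(w)\kappa(z)\leg{\sigma z}{w}^2=s(\fm\fn)\,\kappa(t)\leg{\sigma t}{\fm\fn\fc}^2.
$$
The primes $\sigma\fr_1$ and $\sigma\fr_2$ divide $Q$ and do not belong to $\cR$. Hence $\sigma t$ is prime to $t\fm\fn\fc$, and the last two factors are cube roots of unity. We can therefore solve for $s(\fm\fn)$:
$$
s(\fm\fn)=\frac{\kappa(w)}{\kappa(t)}\leg{\sigma t}{\fm\fc}\cdot\kappa(z)\leg{\sigma t}{\fn}\cdot\overline{\leg{\sigma z}{w}}.
$$
Of these three factors, we absorb the first into $u_\fm$ and the second into $v_\fn$. The maps $\fm\mapsto w$ and $\fn\mapsto\sigma z$ are injective. By \eqref{eSize}, they take values in $\cB_M(cW)$ and $\cB_M(cZ)$ with $c=|\lambda|^4Q^2$. Lemma \ref{lBilinear} with $F=M$ now bounds the complex conjugate of our sum by $O(W^{1-1/12}Z^{1+\epsilon})$. \qed

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{tMain}}
We checked before Lemma \ref{lCompare} that $[\fp]$ is well defined. In Theorem \ref{tSieve}, the ideals other than split primes contribute $O(X^{1/2+\epsilon})$. So \eqref{ePrimes} and partial summation yield
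$$
\sum_{N\fp\leq X,\ \fp\in C}[\fp]\ll X^{1-\frac{1}{1200}+\epsilon}.
$$
Summing over the finitely many ray classes $C$ modulo $Q$ gives the bound for the full sum, because only finitely many primes divide $Q$. For a ray class of modulus $\mathfrak{M}$, take $Q$ divisible by $N\mathfrak{M}$ and sum over the classes $C$ that it contains. \qed

\subsection{Proof of Corollary \ref{cCurve}}
We treat the general set $\cP$, the first statement being the case $A=LM$. Let $p\in\cP$, and let $\fp$ be one of the four primes of $M$ above $p$. Since $p$ splits completely in $L$ and $E$ has good reduction at $\fP$, Deuring's theorem \cite[Theorem 14.16]{Cox} provides $\pi\in\mathcal{O}$ with $p=\pi\overline{\pi}$ and $a_\fP(E)=\pi+\overline{\pi}$. After interchanging $\pi$ and $\overline{\pi}$ if necessary, $\fp$ divides $\pi$, and so $[\fp]=(a_\fP(E)/\fp)\neq 0$. Since $O_M/\fp=\F_p$, it follows that
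$$
\mathbf{1}_{a_\fP(E)\text{ is a cube modulo }p}=\frac13+\frac16\operatorname{Re}\sum_{\fp\mid p}[\fp].
$$
By Artin reciprocity, the Frobenius of $\fp$ in $A/M$ depends only on its ray class modulo some rational integer, and $\Gal(M/\Q)$ permutes these ray classes. Up to finitely many exceptions, the primes of $M$ above $\cP$ are therefore the split primes in a union of ray classes. Sum the last display over $p\in\cP$ with $p\leq X$, and apply Theorem \ref{tMain}. The number of such $p$ is $\gg X/\log X$ for large $X$ by Chebotarev's theorem, and dividing by it gives the corollary. \qed

\end{document}
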